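# A short proof of the online Bernstein–von Mises theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** When data arrive in mini-batches, Bayesian updating can be kept tractable by replacing the posterior after each batch with its best Gaussian variational approximation. Lee, Choi and Chae proved that, for smooth concave log-likelihoods, the resulting distribution stays close in total variation to the exact posterior. We give a short, self-contained proof of their theorem. The stationarity equations of the variational problem give a closed formula for the error that each update makes in the score. One induction bounds the sum of these errors, and the Gaussian $L^1$ Poincaré inequality converts the sum into a total variation bound. The argument needs weaker assumptions than the original and gives a sharper bound. The error decreases with the number of batches, and the required batch size is quadratic rather than cubic in the dimension.

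## 1 Introduction

An online procedure reads each piece of data once and retains only a summary of the past. For a Bayesian the natural summary is the posterior, which serves as the prior when the next batch arrives. Outside conjugate families this posterior has to be simplified at every step, and the question is whether the errors build up.

Let $L_t$ be the log-likelihood of the $t$-th of $T$ batches, each of size $n$, for a parameter $\theta\in\mathbb R^p$. Starting from a Gaussian prior $\Pi_0$, define

$$
\widetilde\Pi_t(d\theta)\propto e^{L_t(\theta)}\,\Pi_{t-1}(d\theta),\qquad
\Pi_t\in\operatorname*{argmin}_{Q\text{ Gaussian}}\ \mathrm{KL}(Q;\widetilde\Pi_t).
\tag{1}
$$

The benchmark is the full posterior $P_t(d\theta)\propto e^{L_1(\theta)+\dots+L_t(\theta)}\,\Pi_0(d\theta)$. Put $p_*=p\vee\log n\vee\log T$. The online Bernstein–von Mises (BvM) theorem of Lee, Choi and Chae (2026, Section 8), hereafter LCC, states that under regularity conditions, with probability at least $1-3/n$,

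$$
d_V(\Pi_t,P_t)\le K M_n^2\Big(\frac{p_*^3}{n}\Big)^{1/2}\qquad\text{for all }t\le T.
\tag{2}
$$

Here $M_n$ measures the fluctuation of the score. Under one more condition on the prior, the same bound holds with $P_t$ replaced by the usual normal limit centered at the maximum likelihood estimator.

The purpose of this paper is to prove both assertions by a short argument. In Theorem 8 we obtain them with the smaller right-hand side

$$
K M_n^2\,\frac{p_*\log(et)}{\sqrt{nt}}.
\tag{3}
$$

LCC expressed the belief that their dependence on the dimension could be improved, and (3) confirms it.

The original proof compares each $\Pi_t$ with a Laplace approximation. It needs Laplace error bounds in total variation and in KL divergence, a lower bound on the distance between Gaussians, and a theory of penalized estimators and their bias. One induction then controls eigenvalues and another compares modes. We use none of these steps, because the equations satisfied by a minimizer in (1) already say what error the update makes. The remaining tools are Taylor's formula, integration by parts and one classical Gaussian inequality, whose proof is included.

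Section 2 states the assumptions, and Section 3 outlines the argument. Section 4 treats a single variational update, and Section 5 shows that all the distributions involved concentrate near the true parameter. Sections 6 and 7 give the BvM theorems for the full and the online posterior. Section 8 discusses the scope of the method. Complete proofs are in the Appendix.

### 1.1 Related works

#### 1.1.1 Frequentist methods

Averaged stochastic gradient descent is asymptotically normal (Polyak and Juditsky, 1992), and its covariance can be estimated online (Chen et al., 2020). These results concern a point estimator and confidence intervals built around it, whereas (2) compares whole distributions.

#### 1.1.2 Bayesian methods

Streaming variational inference was developed by Broderick et al. (2013), among others, and the Gaussian recursion (1) was studied by Lambert et al. (2022). The closest earlier work is LCC, which contains the only proof of (2) that we know. We take from it the setting, the assumptions and the decomposition of the total error into one-step errors. Lee, Choi, Kim and Chae (2026) prove a BvM theorem for a different algorithm, with a warm start and explicit one-observation updates. Ohn (2026) studies the predictive regret of approximate posteriors.

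The other ingredients also have precedents.

- The stationarity equations of Gaussian variational inference appear in Opper and Archambeau (2009) and, for (1), in Lambert et al. (2022). Katsevich and Rigollet (2024) based their error analysis of a single variational approximation on them.
- Bounding moments by integration by parts is standard for log-concave measures; see, for example, Durmus and Moulines (2019).
- Posterior approximation errors have been bounded through differences of scores, using log-Sobolev inequalities (Dehaene, 2019; Kasprzak et al., 2022; Katsevich, 2023) or Stein's method (Fischer et al., 2022). Rosa (2026) localizes Stein's method with a smooth cutoff.
- The Gaussian inequality that we use, and its proof by rotation, are due to Maurey and Pisier (Pisier, 1986).

### 1.2 Notations

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm of a matrix or tensor. The total variation distance is $d_V(P,Q)=\sup_A|P(A)-Q(A)|$. Expectation over the data is $\mathbb E$. The symbols $E$ and $E_\nu$ denote integration over a parameter value $X\sim\nu$ with the data held fixed, and $Z\sim\mathcal N(0,I_p)$. The relation $a\lesssim b$ means $a\le Kb$ with $K$ depending only on the constants $K_{\min},K_{\max}$ of (A2) below.

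## 2 Preliminaries

### 2.1 Setup for online learning

The $N=nT$ observations are independent, and the model is correctly specified with true parameter $\theta_0$. In particular $\theta_0$ maximizes each $\mathbb EL_t$. The parameter space is $\mathbb R^p$. This is implicit in LCC, since on a proper convex subset the divergence in (1) would be infinite for every nondegenerate Gaussian.

Write $\Pi_t=\mathcal N(\mu_t,\Omega_t^{-1})$, with density $\pi_t$ and $\Omega_t\succ0$. Let

$$
L_{1:t}=\sum_{s\le t}L_s,\qquad F_{t,\theta}=-\nabla^2L_t(\theta),\qquad F_{1:t}=\sum_{s\le t}F_{s,\theta_0},\qquad B=\{\theta:|\theta-\theta_0|\le\tfrac12\}.
$$

Let $\widehat\theta_t$ be the maximizer of $L_{1:t}$. The densities of $P_t$ and $\widetilde\Pi_t$ are proportional to $e^{-U_t}$ and $e^{-V_t}$, where

$$
U_t=-L_{1:t}-\log\pi_0,\qquad V_t=-L_t-\log\pi_{t-1}.
$$

### 2.2 Assumptions

**(A0)** Almost surely, each $L_t$ is concave and three times continuously differentiable.

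**(A1)** Each $\zeta_t=L_t-\mathbb EL_t$ is an affine function of $\theta$. There are $M_n\ge1$ and positive definite matrices $W_t$ with $\|F_{1:t}^{-1}W_t\|\le M_n^2/9$ such that, on an event $\mathcal E$ of probability at least $1-1/n$,

$$
\Big|F_{1:t}^{-1/2}\sum_{s\le t}\nabla\zeta_s\Big|\le\sqrt{\operatorname{tr}(F_{1:t}^{-1}W_t)}+\sqrt{2\|F_{1:t}^{-1}W_t\|\log N}\qquad\text{for all }t\le T.
$$

**(A2)** There are constants $K_{\min}>0$ and $K_{\max}\ge1$ such that, for all $t\le T$ and $\theta\in B$,

$$
K_{\min}nI_p\preceq F_{t,\theta}\preceq K_{\max}nI_p,\qquad\|\nabla^3L_t(\theta)\|\le K_{\max}n.
$$

Moreover, whenever $r>0$ and $|\theta-\theta_0|\le\frac12+r$,

$$
\|\nabla^3L_t(\theta)\|\le K_{\max}Ne^{8p}e^{(\sqrt p+\sqrt{2\log N}-3)r}.
$$

**(P)** $|\Omega_0^{1/2}(\theta_0-\mu_0)|\le\sqrt n$ and $\|\Omega_0\|\le K_{\max}p_*$.

**(S)** $n\ge C_0M_n^2p_*^2$ for a large enough constant $C_0=C_0(K_{\min},K_{\max})$.

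The comparison with the normal limit also requires the following condition.

**(P\*)** $|\Omega_0^{1/2}(\theta_0-\mu_0)|\le K_{\max}M_n\sqrt{p_*}$.

The hypotheses of LCC imply these. Our (A1) is one part of their (A1\*), and the other conditions follow from their namesakes. We have dropped their fourth-derivative conditions, two of their three score bounds, the small constant in their (P), and the requirement $n\ge Cp_*^2\log^2T$ in their (S).

### 2.3 Smoothness condition

From now on (A0), (A1), (A2), (P) and (S) are in force. All statements hold on $\mathcal E$, outside the null set in (A0), for every $t\le T$. We translate the parameter so that $\theta_0=0$.

The precision and the radius at time $t$ will be measured by

$$
m_t=\frac{K_{\min}nt}{2},\qquad\rho_t=\frac{16M_n}{K_{\min}}\sqrt{\frac{K_{\max}p_*}{nt}},
$$

with $m_0=0$. We fix $C_0$ so that the last of the following relations holds; the first two are immediate:

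$$
m_t\rho_t^2\ge2p,\qquad\sum_{s\le t}\rho_s^2\le\rho_1^2\log(et),\qquad\sqrt{p_*}\,\rho_1\le10^{-5}\frac{K_{\min}}{K_{\max}}\le 10^{-5}.
\tag{4}
$$

Numerical constants are not optimized. Define the Taylor remainder of the score,

$$
r_t(\theta)=\nabla L_t(\theta)-\nabla L_t(0)-\nabla^2L_t(0)\theta,
$$

and the two functions

$$
\psi(\theta)=|\theta|\big(|\theta|\wedge\tfrac12\big),\qquad
w(\theta)=\begin{cases}1,&\theta\in B,\\ e^{42p_*|\theta|^2},&\theta\notin B.\end{cases}
$$

**Lemma 1.** *For every $\theta\in\mathbb R^p$:*

*(a) $-\langle\nabla L_t(\theta)-\nabla L_t(0),\theta\rangle\ge K_{\min}n\,\psi(\theta)$;*

*(b) $|r_t(\theta)|\le K_{\max}n|\theta|^2w(\theta)$ and $\|\nabla r_t(\theta)\|\le K_{\max}n|\theta|\,w(\theta)$;*

*(c) $|\nabla L_{1:t}(0)|+|\Omega_0\mu_0|\le m_t\rho_t/4$.*

Part (c) is the only place where the randomness of the data enters.

## 3 High-level overview of the proof

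The error that the $t$-th update makes in the score is

$$
\Delta_t=\nabla L_t+\nabla\log\pi_{t-1}-\nabla\log\pi_t,
$$

which is $\nabla\eta_t$ in the notation of LCC. These errors telescope:

$$
\nabla\log\frac{dP_t}{d\Pi_t}=\sum_{s\le t}\Delta_s,\qquad\qquad
\nabla V_t=\nabla U_t+\sum_{s<t}\Delta_s.
\tag{5}
$$

The proof has three steps.

1. If $\Pi_s$ is concentrated within distance of order $\rho_s$ of the origin, stationarity gives $|\Delta_s(\theta)|\lesssim n(|\theta|^2+\rho_s^2)$ on $B$.
2. By the second identity in (5), the earlier updates shift $\nabla V_t(0)$ by at most a multiple of $n\rho_1^2\log(et)$. This is below the statistical noise level $m_t\rho_t\asymp n\rho_1\sqrt t$. Hence $\Pi_t$ is concentrated too, and the induction closes.
3. By the first identity in (5), the scores of $P_t$ and $\Pi_t$ typically differ by at most a multiple of $n\rho_1^2\log(et)\asymp M_n^2p_*\log(et)$. The Poincaré inequality divides this by $\sqrt{m_t}$ and gives (3).

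## 4 Variational approximation

The first-order conditions for (1) have three consequences.

**Lemma 2.** *A minimizer in (1) exists. For any minimizer, with $X\sim\Pi_t$,*

$$
E\langle\nabla V_t(X),X\rangle=p,\qquad\Omega_t=\Omega_{t-1}+E\,F_{t,X},
\tag{6}
$$

*and*

$$
\Delta_t(\theta)=r_t(\theta)-E\,r_t(X)-E[\nabla r_t(X)]\,(\theta-\mu_t).
\tag{7}
$$

Formula (7) involves only the Taylor remainder, so it is easy to bound.

**Lemma 3.** *If $|\mu_t|\le3\rho_t$ and $\Omega_t\succeq m_tI_p$, then*

$$
|\Delta_t(\theta)|\le6000\,K_{\max}n\,(|\theta|^2+\rho_t^2)\qquad\text{for all }\theta\in B.
$$

Only operator norms occur in the proof. LCC reach $\Delta_t$ through a Frobenius-norm comparison between $\Omega_t$ and the Laplace precision, and they identify that step as the source of the cubic dependence in (2).

## 5 Localization

The first identity in (6) is also satisfied by the exact distribution $\widetilde\Pi_t$. This suggests a concentration lemma that uses nothing else about the law of $X$.

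**Lemma 4.** *Let $V$ be differentiable, and let $X$ be a random vector such that $|X|$ and $\langle\nabla V(X),X\rangle$ are integrable. Suppose that*

*(i) $\langle\nabla V(\theta)-\nabla V(0),\theta\rangle\ge m_t\psi(\theta)$ for all $\theta$;*

*(ii) $|\nabla V(0)|\le m_t\rho_t/2$;*

*(iii) $E\langle\nabla V(X),X\rangle\le p$.*

*Then $E\psi(X)\le2\rho_t^2$ and $E|X|\le3\rho_t$.*

We apply it to the online posterior, to the full posterior, and to the point mass at the maximum likelihood estimator.

**Proposition 5.**

*(a) $|\mu_t|\le3\rho_t$ and $\Omega_t\succeq m_tI_p$.*

*(b) $E_{P_t}|X|\le3\rho_t$ and $E_{P_t}[|X|^2\mathbf 1_B(X)]\le2\rho_t^2$.*

*(c) The maximizer $\widehat\theta_t$ exists, is unique, and satisfies $|\widehat\theta_t|\le3\rho_t$.*

## 6 Bernstein–von Mises theorem for the full posterior

To show that a Gaussian is close to $P_t$, it is enough to compare scores on $B$.

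**Lemma 6.** *Let $Q$ be Gaussian with precision matrix $\Omega\succeq m_tI_p$, and let $h=\log(dP_t/dQ)$. Then*

$$
d_V(P_t,Q)\le12\rho_t+m_t^{-1/2}\Big(4+E_{P_t}\big[|\nabla h|\,\mathbf 1_B\big]\Big).
$$

The first application is to the classical normal limit.

**Proposition 7.** *If (P\*) also holds, then*

$$
d_V\big(P_t,\mathcal N(\widehat\theta_t,F_{1:t}^{-1})\big)\lesssim\frac{M_n^2p_*}{\sqrt{nt}}.
$$

## 7 Online Bernstein–von Mises theorem

The second application of Lemma 6, with $Q=\Pi_t$, gives the main result.

**Theorem 8.** *Assume (A0), (A1), (A2), (P) and (S). There is a constant $K=K(K_{\min},K_{\max})$ such that, with probability at least $1-1/n$,*

$$
d_V(\Pi_t,P_t)\le KM_n^2\,\frac{p_*\log(et)}{\sqrt{nt}}\qquad\text{for all }t\le T.
$$

*If (P\*) also holds, then on the same event*

$$
d_V\big(\Pi_t,\mathcal N(\widehat\theta_t,F_{1:t}^{-1})\big)\le KM_n^2\,\frac{p_*\log(et)}{\sqrt{nt}}\qquad\text{for all }t\le T.
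$$

Since $\log(et)\le2\sqrt t$ and $p_*\ge1$, both bounds are at most $2KM_n^2(p_*^3/n)^{1/2}$. Theorem 8 therefore contains both assertions of the theorem of LCC.

Suppose that $M_n$ is bounded. The error then tends to zero uniformly in $t$ as soon as $n\gg p_*^2$, whereas (2) requires $n\gg p_*^3$. For fixed $p$, the sufficient batch size falls from $n\gg\log^4N$ to $n\gg\log^2N$.

## 8 Discussion

The proof treats the online posterior, the full posterior and the maximum likelihood estimator with the same lemma, and it uses the growth condition outside $B$ only under Gaussian integrals. It does not reproduce the auxiliary results of LCC on Laplace approximations. Their batch BvM bound also has a factor $M_n$ where Proposition 7 has $M_n^2$, although this makes no difference to the online theorem.

Concavity is used in the localization step. Condition (S) excludes batches of size one, so we make no claim about that regime. Nor do we claim that the factor $\log(et)$ is optimal.

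## Appendix A. Proofs for Section 2

By (A2), $L_t$ and its first three derivatives grow at most exponentially in $|\theta|$. By concavity of the log-likelihoods, $U_t$ and $V_t$ are bounded below by $c|\theta|^2-c'$ for some $c>0$ and $c'$. These two facts justify every differentiation under an integral and every integration by parts below.

**Proof of Lemma 1.** (a) The left side equals $\int_0^1\theta^\top F_{t,u\theta}\,\theta\,du$. The integrand is nonnegative, and it is at least $K_{\min}n|\theta|^2$ when $u|\theta|\le\frac12$.

(b) We have $N\le ne^{p_*}$ and $\sqrt p+\sqrt{2\log N}\le3\sqrt{p_*}\le 3p_*$. For $|\theta|>\frac12$, (A2) therefore gives

$$
\|\nabla^3L_t(\theta)\|\le K_{\max}n\,e^{9p_*+3p_*|\theta|}\le K_{\max}n\,e^{42p_*|\theta|^2}.
$$

Thus $\|\nabla^3L_t\|\le K_{\max}nw$ everywhere. Since $w$ is nondecreasing in $|\theta|$, Taylor's formula along the segment $[0,\theta]$ gives both bounds.

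(c) The function $\mathbb EL_{1:t}$ is maximal at $0$, so $\nabla L_{1:t}(0)=\sum_{s\le t}\nabla\zeta_s$. The right side of the inequality in (A1) is at most $\frac{M_n}{3}(\sqrt p+\sqrt{2\log N})\le M_n\sqrt{p_*}$. As $\|F_{1:t}\|\le K_{\max}nt$, we obtain

$$
|\nabla L_{1:t}(0)|\le M_n\sqrt{K_{\max}p_*nt}=m_t\rho_t/8.
$$

By (P), also $|\Omega_0\mu_0|\le\sqrt{K_{\max}p_*n}\le m_t\rho_t/8$. ∎

## Appendix B. Proofs for Section 4

**Proof of Lemma 2.** For an invertible matrix $S$, the divergence $\mathrm{KL}(\mathcal N(\mu,SS^\top);\widetilde\Pi_t)$ equals, up to an additive constant,

$$
J(\mu,S)=E\,V_t(\mu+SZ)-\log|\det S|.
$$

The quadratic lower bound on $V_t$ makes the sublevel sets of $J$ compact, so a minimizer exists. At a minimizer, put $X=\mu_t+SZ$. The derivatives of $J$ in $\mu$ and $S$ vanish, that is,

$$
E\nabla V_t(X)=0,\qquad E[\nabla V_t(X)Z^\top]=S^{-\top}.
$$

Multiplying the second equation on the right by $S^\top$ and taking traces gives $E\langle\nabla V_t(X),X-\mu_t\rangle=p$. Together with the first equation, this is the first identity in (6).

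Gaussian integration by parts gives $E[\nabla V_t(X)Z^\top]=E[\nabla^2V_t(X)]S$. Hence $E\nabla^2V_t(X)=(SS^\top)^{-1}=\Omega_t$, which is the second identity in (6).

Finally, $\Delta_t(\theta)=-\nabla V_t(\theta)+\Omega_t(\theta-\mu_t)$, so $E\Delta_t(X)=0$ and $E\nabla\Delta_t(X)=0$. By its definition, $\Delta_t$ differs from $r_t$ by an affine map. The two equations determine that map and give (7). ∎

**Proof of Lemma 3.** Let $X=\mu_t+\Omega_t^{-1/2}Z$ and $\xi=|X|/\rho_t$. By the hypotheses and $m_t\rho_t^2\ge2p$, we have $\xi^2\le18+|Z|^2/p$. Jensen's inequality then gives

$$
Ee^{\xi^2/4}\le e^{9/2}Ee^{Z_1^2/4}=\sqrt2\,e^{9/2}<150.
$$

By (4), $w(X)\le e^{\xi^2/8}$. Also $\xi^k\le8e^{\xi^2/8}$ for $k=1,2$. Therefore

$$
E\big[|X|^kw(X)\big]\le1200\,\rho_t^k,\qquad k=1,2.
$$

Inserting Lemma 1(b) into (7), we find for $\theta\in B$ that

$$
|\Delta_t(\theta)|\le K_{\max}n\Big(|\theta|^2+1200\rho_t^2+1200\rho_t(|\theta|+3\rho_t)\Big)\le6000\,K_{\max}n\,(|\theta|^2+\rho_t^2).\qquad∎
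$$

## Appendix C. Proofs for Section 5

**Proof of Lemma 4.** Write $m=m_t$ and $\rho=\rho_t$. Since $\rho\le\frac12$, every $\theta$ satisfies $|\theta|\le\rho+\psi(\theta)/\rho$. Using (i), (iii), (ii) and $p\le m\rho^2/2$, we get

$$
m\,E\psi(X)\le p+|\nabla V(0)|\,E|X|\le\frac{m\rho^2}{2}+\frac{m\rho}{2}\Big(\rho+\frac{E\psi(X)}{\rho}\Big).
$$

The expectation $E\psi(X)\le\frac12E|X|$ is finite, so rearranging gives $E\psi(X)\le2\rho^2$. It follows that $E|X|\le\rho+2\rho=3\rho$. ∎

**Proof of Proposition 5.** (a) Suppose that the claim holds for all $1\le s<t$; for $t=1$ this is no assumption. In either case $\Omega_{t-1}\succeq m_{t-1}I_p$. We check the conditions of Lemma 4 for $V=V_t$ and $X\sim\Pi_t$.

By Lemma 1(a) and $\psi(\theta)\le|\theta|^2$,

$$
\langle\nabla V_t(\theta)-\nabla V_t(0),\theta\rangle\ge m_{t-1}|\theta|^2+K_{\min}n\,\psi(\theta)\ge m_t\psi(\theta),
$$

which is (i). By Lemma 3, (4) and $\log(et)\le2\sqrt t$,

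$$
\sum_{s<t}|\Delta_s(0)|\le12000\,K_{\max}n\rho_1^2\sqrt t\le\frac{K_{\min}n\rho_1\sqrt t}{8}=\frac{m_t\rho_t}{4}.
$$

Lemma 1(c) gives $|\nabla U_t(0)|\le m_t\rho_t/4$, so (ii) follows from the second identity in (5). Condition (iii) is the first identity in (6).

Lemma 4 now gives $|\mu_t|\le E|X|\le3\rho_t$. By Markov's inequality, $\Pi_t(B^c)\le6\rho_t\le\frac12$. The matrix $F_{t,\theta}$ is positive semidefinite everywhere and at least $K_{\min}nI_p$ on $B$. The second identity in (6) therefore yields

$$
\Omega_t\succeq\Omega_{t-1}+\tfrac12K_{\min}nI_p\succeq m_tI_p,
$$

which completes the induction.

(b) By Lemma 1(a) and (c), $V=U_t$ satisfies (i) and (ii). Integration by parts gives $E_{P_t}\langle\nabla U_t(X),X\rangle=p$. Apply Lemma 4, and note that $\psi(\theta)=|\theta|^2$ on $B$.

(c) By Lemma 1(a) and (c), $V=-L_{1:t}$ also satisfies (i) and (ii). On the boundary of $B$ these imply $\langle\nabla V(\theta),\theta\rangle\ge m_t(1-\rho_t)/4>0$, so the minimum of $V$ over $B$ is attained at an interior point. Since $V$ is convex, and strictly convex on $B$, this point is its unique global minimizer $\widehat\theta_t$. Apply Lemma 4 to the constant $X=\widehat\theta_t$, at which $\nabla V$ vanishes. ∎

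## Appendix D. Proofs for Section 6

**Proof of Lemma 6.** We first prove the Maurey–Pisier inequality in the form needed: for $f\in C^1$ with compact support,

$$
E_Q|f-E_Qf|\le2m_t^{-1/2}E_Q|\nabla f|.
\tag{8}
$$

Let $\mu$ be the mean of $Q$, and let $Y,Y'$ be independent with law $\mathcal N(0,\Omega^{-1})$. Put $Y_\phi=Y\sin\phi+Y'\cos\phi$. For each $\phi$, the pair $(Y_\phi,\partial_\phi Y_\phi)$ has the same law as $(Y,Y')$. Integrating the derivative of $f(\mu+Y_\phi)$ over $\phi\in[0,\pi/2]$ gives

$$
E_Q|f-E_Qf|\le E|f(\mu+Y)-f(\mu+Y')|\le\frac\pi2\,E\big|\langle\nabla f(\mu+Y),Y'\rangle\big|.
$$

Since $E|\langle v,Y'\rangle|\le m_t^{-1/2}|v|$ for each fixed $v$, (8) follows.

Now let $\chi(\theta)=\big((1-4|\theta|^2)\vee0\big)^2$. This $C^1$ function takes values in $[0,1]$ and vanishes outside $B$. It satisfies $|\nabla\chi|\le4$, and hence $1-\chi(\theta)\le4|\theta|$. For $f=\chi e^h$ we have

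$$
E_Q|e^h-f|=1-E_Qf=E_{P_t}(1-\chi)\le4E_{P_t}|X|\le12\rho_t
$$

by Proposition 5(b). Therefore

$$
2d_V(P_t,Q)=E_Q|e^h-1|\le24\rho_t+E_Q|f-E_Qf|.
$$

It remains to apply (8), using $|\nabla f|\le e^h(4+|\nabla h|\mathbf 1_B)$ and $e^h\,dQ=dP_t$. ∎

**Proof of Proposition 7.** Take $Q=\mathcal N(\widehat\theta_t,F_{1:t}^{-1})$ in Lemma 6, which is allowed because $F_{1:t}\succeq m_tI_p$. Since $\nabla L_{1:t}(\widehat\theta_t)=0$,

$$
\begin{aligned}
\nabla h(\theta)&=\nabla L_{1:t}(\theta)-\nabla L_{1:t}(\widehat\theta_t)+F_{1:t}(\theta-\widehat\theta_t)-\Omega_0(\theta-\mu_0)\\
&=\sum_{s\le t}\big(r_s(\theta)-r_s(\widehat\theta_t)\big)-\Omega_0\theta+\Omega_0\mu_0.
\end{aligned}
$$

Conditions (P) and (P\*) give $|\Omega_0\theta|\le K_{\max}p_*$ on $B$ and $|\Omega_0\mu_0|\le K_{\max}^{3/2}M_np_*$. By Proposition 5(c), $\widehat\theta_t\in B$. Lemma 1(b) and Proposition 5(b) and (c) then yield

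$$
E_{P_t}\big[|\nabla h|\mathbf 1_B\big]\le11K_{\max}nt\rho_t^2+K_{\max}p_*+K_{\max}^{3/2}M_np_*\lesssim M_n^2p_*.
$$

The claim follows from Lemma 6, because $\rho_t\lesssim M_n\sqrt{p_*/(nt)}$, $m_t^{-1/2}\lesssim(nt)^{-1/2}$ and $M_n,p_*\ge1$. ∎

## Appendix E. Proofs for Section 7

**Proof of Theorem 8.** The event $\mathcal E$ has probability at least $1-1/n$. On it, Proposition 5(a) allows us to take $Q=\Pi_t$ in Lemma 6 and to apply Lemma 3 at every $s\le t$. By (5), $\nabla h=\sum_{s\le t}\Delta_s$. Hence, by Proposition 5(b) and (4),

$$
E_{P_t}\big[|\nabla h|\mathbf 1_B\big]\le6000\,K_{\max}n\Big(2t\rho_t^2+\sum_{s\le t}\rho_s^2\Big)\lesssim n\rho_1^2\log(et)\lesssim M_n^2p_*\log(et).
$$

Lemma 6 now gives

$$
d_V(\Pi_t,P_t)\lesssim M_n\sqrt{\frac{p_*}{nt}}+\frac{1+M_n^2p_*\log(et)}{\sqrt{nt}}\lesssim M_n^2\,\frac{p_*\log(et)}{\sqrt{nt}}.
$$

This is the first assertion. The second follows from it, Proposition 7 and the triangle inequality. ∎
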